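# A sharp surface-to-bulk threshold in the conductance distribution of corrugated waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the conductance $T$ of a waveguide with a weakly corrugated hard wall follows the bulk-disorder (DMPK) distribution. For any number $M$ of open modes, we prove convergence to DMPK as the wall is made smoother. For many modes we find a sharp threshold. Let $\rho$ be the spectral weight of the fine roughness, which backscatters, relative to that of the smooth corrugation, which mixes the modes. Then DMPK scaling holds if and only if $\rho M^{7/4}\to0$. Equivalently, the localization length must far exceed the mean free path of the grazing mode. The results are proved for the weak-scattering diffusion of the transfer matrix.

## I. Introduction

Disorder in a waveguide may fill its volume or sit on its walls. For bulk disorder, the distribution of conductances $P(T)$ is described by the equation of Dorokhov, Mello, Pereyra and Kumar (DMPK) [1,2], which assumes that all modes scatter alike. For surface disorder, simulations give a different $P(T)$ at the crossover $\langle T\rangle\sim1$ [3]. Rough walls also give widely different mean free paths to different modes, so that ballistic and localized modes coexist [4–6].

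Mello and Tomsovic [7] and Froufe-Pérez, Yépez, Mello and Sáenz (FYMS) [8] derived a diffusion equation for the transfer matrix with unequal scattering rates. For surface disorder it was solved numerically. Bachmann, Butz and De Roeck [9] obtained the unitary DMPK conductance rigorously from an Anderson strip, in a limit of small transverse hopping. Recently, Ghosal and Remy [10] connected the unitary DMPK diffusion to Gaussian band matrices with unitarily invariant blocks, and Wang and Wolfs [11] analyzed the DMPK ensemble itself. The rigorous works [9–11] do not treat a corrugated wall.

Alcázar-López and Méndez-Bermúdez [12] simulated walls built from $N_T$ harmonics, with $M\le9$. They saw $P(T)$ move from the FYMS curve to the DMPK curve as $N_T$ decreased, and attributed this to ray chaos. It has long been expected that fast mode mixing restores isotropy [1,2]. We know of no proof of this for a wall, and of no criterion for how smooth the wall must be.

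Here we supply both. Theorem 1 proves the transition to DMPK for every $M$. Theorem 2 gives a necessary and sufficient condition as $M\to\infty$. It shows that dominant forward scattering is not enough: in a wide range of walls, every mode scatters forward far more often than backward and DMPK scaling still fails.

Section II defines the model. Section III first bounds the mean conductance, and then states and proves the theorems on $P(T)$. Section IV gives the conclusions.

## II. Model

The waveguide is $0<y<\pi+\epsilon h(x)$, with Dirichlet walls. The profile $h$ is stationary and centered, with power spectrum $W(q)$. The wave number is $K\in[M+\frac12,M+1)$, with $M\ge2$. Put $k_a=(K^2-a^2)^{1/2}$, $v_a=a^2/k_a$ and $k_0=K$. Elementary estimates give

$$
M\le k_M^2\le 2M+1,\qquad k_{a-1}-k_a\le(\sqrt3-1)k_M,\qquad \sum_a k_a^{-2}\lesssim\frac{\ln M}{M},\qquad \nu:=\sum_av_a\asymp M^2. \tag{1}
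$$

In the length unit $\pi^2/\epsilon^2$, the forward and backward scattering rates are [5,13]

$$
f_{ac}=v_av_cW(k_a-k_c)\quad(a\ne c),\qquad f_{aa}=0,\qquad b_{ac}=v_av_cW(k_a+k_c). \tag{2}
$$

Write $\Gamma^f=f\mathbf 1$, $\Gamma^b=b\mathbf 1$ and $\Gamma=\Gamma^f+\Gamma^b$. Vectors are identified with diagonal matrices. Then $\mathcal L=\Gamma^f-f$ is the Laplacian of the forward network, and we set $H=\mathcal L+\Gamma^b$.

We take as our model the standard weak-scattering limit $\epsilon\to0$ at nonresonant $K$ [7,8,14]. The right- and left-going amplitudes obey the Stratonovich equations

$$
d\alpha=i\,dA\,\alpha+dB\,\beta,\qquad d\beta=d\bar B\,\alpha-i\,d\bar A\,\beta. \tag{3}
$$

Here $A$ is Hermitian and $B$ is symmetric. Up to these symmetries, their entries are independent circular complex Brownian motions, with $\langle|dA_{ac}|^2\rangle=f_{ac}dx$ and $\langle|dB_{ac}|^2\rangle=b_{ac}dx$. Diagonal phase terms are omitted, because they can be absorbed into the mode phases without changing the law of $T$.

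We allow an independent reciprocal, lossless scatterer at $x=0$, which may reduce the number of channels in the left lead. The scattering matrix of the part up to $x$ is symmetric and unitary. Its blocks are the left reflection $z$, the transmission $t$ and the right reflection $r$. Equation (3) gives

$$
\begin{aligned}
dz&=-t^{\mathsf T}d\bar B\,t,\qquad dt=(i\,dA-r\,d\bar B)\,t-\tfrac12\Gamma t\,dx&&\text{(Itô)},\\
dr&=dB-r\,d\bar B\,r+i\,dA\,r+i\,r\,dA^{\mathsf T}&&\text{(Stratonovich)}.
\end{aligned}\tag{4}
$$

The conductance is $T=\operatorname{tr}tt^\dagger=\operatorname{tr}(1-z^\dagger z)$. Unless stated otherwise, there is no initial scatterer.

Two lengths matter:

$$
\ell_1=\frac1{\Gamma_1},\qquad \xi=\frac{M(M+1)}{\sum_{a,c}b_{ac}}. \tag{5}
$$

The first is the mean free path of the grazing mode. The second is the DMPK localization length for the same total backscattering. The DMPK wire is the case $b_{ac}=(1+\delta_{ac})/\xi$. We denote its conductance at length $s\xi$, with $n$ channels, by $\mathcal T_n(s)$. Its limit in law as $n\to\infty$, whose existence is shown below, is $\mathcal T(s)$.

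Only Fourier components with $q\ge2k_M$ can backscatter. A *two-scale wall* is one for which, with a fixed $\kappa\ge1$ and some $0<\rho\le1$,

$$
W\ge\kappa^{-1}\ \text{on }[0,\tfrac32k_M],\qquad W\le\kappa\ \text{on }[0,2k_M),\qquad \kappa^{-1}\rho\le W\le\kappa\rho\ \text{on }[2k_M,2K]. \tag{6}
$$

Thus $\rho=1$ is a rough wall and $\rho\to0$ is the smooth limit.

Constants in $\lesssim$ and $\asymp$ depend only on $\kappa$ unless stated otherwise. We write $p(\mathcal S)=\sum_{a\in\mathcal S}p_a$, and $\Rightarrow$ for convergence in law.

## III. Results

### A. Diffusive and localized regimes

We begin with identities valid for any rates. Let $\mathcal B[X]=\langle d\bar B\,X\,dB\rangle/dx$. For positive semidefinite $X,Y$ with diagonals $p,y$,

$$
\operatorname{tr}(Y\mathcal B[X])=y\cdot bp+\sum_{a\ne c}b_{ac}Y_{ca}X_{ca}\ \in\ [0,\ 2\,y\cdot bp]. \tag{7}
$$

The upper bound uses $2|Y_{ca}X_{ca}|\le y_ap_c+y_cp_a$. If $Y=X^{\mathsf T}$, the sum over $a\neq c$ is nonnegative.

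Let $\mathcal D$ denote the Itô drift. If $X=tX_0t^\dagger$ with $X_0$ constant, then (4) gives

$$
\mathcal Dp=-Hp+\operatorname{diag}\big(r\mathcal B[X]r^\dagger\big). \tag{8}
$$

Put $\tau=tt^\dagger$, $J=\operatorname{diag}\tau$ and $R_{ac}=|r_{ac}|^2$. Then $0\le J_a\le1$, the matrix $R$ is symmetric with row sums at most one, and $r^\dagger r=1-\tau^{\mathsf T}$. For any vector $\phi\ge0$,

$$
\mathcal DT=-\operatorname{tr}(\tau^{\mathsf T}\mathcal B[\tau])\le-J\cdot bJ, \tag{9}
$$

$$
\mathcal D(\phi\cdot J)\le-H\phi\cdot J+2R\phi\cdot bJ, \tag{10}
$$

$$
\mathcal D(\phi\cdot R\phi)\ge-2H\phi\cdot R\phi+R\phi\cdot bR\phi. \tag{11}
$$

The first two follow from (7) and (8). For the third, write $\phi\cdot R\phi=\operatorname{tr}(\phi r\phi r^\dagger)$ and $X=r\phi r^\dagger$. Backscattering contributes $-2\Gamma^b\phi\cdot R\phi+\phi\cdot b\phi+\operatorname{tr}(X^{\mathsf T}\mathcal B[X])$ to the drift. Forward scattering contributes $-2\mathcal L\phi\cdot R\phi+\sum_{a,c}f_{ac}(\phi_a-\phi_c)^2R_{ac}$. Inequality (11) is a wave analogue of the quadratic integrals of radiative transfer [15].

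For the rest of this subsection, the wall is two-scale and $M$ is large. We have $K-k_a\asymp a^2/M$. So a mode $a\le M^{3/4}$ couples at full strength to all other such modes, and at strength $O(\rho)$ to modes with index above $CM^{3/4}$. Since $\sum_{c\le CM^{3/4}}v_c\asymp M^{5/4}$,

$$
\Gamma_a\asymp a^2(M^{1/4}+\rho M)\quad(a\le M^{3/4}),\qquad \xi\asymp\frac1{\rho M^2},\qquad \frac\xi{\ell_1}\asymp\frac1{\rho M^{7/4}}+\frac1M. \tag{12}
$$

The first lemma measures how well the forward network is connected.

**Lemma 1.** *Let $\mathcal F$ be the set of all modes, or the set of modes $a>M^{5/8}$. Let $\mathcal L_{\mathcal F}$ be the Laplacian of the links inside $\mathcal F$. Every real vector $y$ on $\mathcal F$ splits as $y'+y''$, where $y''$ has the same $v$-weighted mean as $y$, and*

$$
\sum_a\Lambda_a{y'_a}^2+\frac{M^{5/2}}{\ln M}\,(\max y''-\min y'')^2\lesssim y\cdot\mathcal L_{\mathcal F}\,y,\qquad \Lambda_a=\frac{a^2\max(a,M^{3/4})}{M^{1/2}}. \tag{13}
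$$

*Proof.* Let $\Delta=\frac34k_M$. Form the blocks $I_j=\{a\in\mathcal F:\ j\Delta\le K-k_a<(j+1)\Delta\}$, up to the one containing $a=M$. Put $V_j=v(I_j)$. We claim that $V_j\gtrsim(j+1)^{1/2}M^{5/4}$.

- The block $I_0$ contains all $M^{5/8}<a\le M^{3/4}/2$, which suffices.
- The last block has $j\asymp M^{1/2}$ and contains $v_M\asymp M^{3/2}$.
- In any other block, $a\asymp j^{1/2}M^{3/4}$ and $v_a\ge a(k_{a-1}-k_a)$. By (1), these spacings add up to at least $\Delta-(\sqrt3-1)k_M\gtrsim M^{1/2}$.

Modes in equal or adjacent blocks have $f_{ac}\ge v_av_c/\kappa$. Let $\bar y_j$ be the $v$-weighted mean on $I_j$, and set $y''=\bar y_j$ there. Then

$$
\kappa\,y\cdot\mathcal L_{\mathcal F}y\ge\sum_jV_j\sum_{a\in I_j}v_a{y_a'}^2+\sum_jV_jV_{j+1}(\bar y_j-\bar y_{j+1})^2.
$$

We have $v_aV_j\gtrsim\Lambda_a$ and $\sum_j(V_jV_{j+1})^{-1}\lesssim M^{-5/2}\ln M$. Cauchy–Schwarz gives (13). ∎

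The next lemma limits the intensity that slowly scattering modes can hold.

**Lemma 2.** *Let $\phi\ge0$ and $H\phi\le\mu$ componentwise, with $\mu\ge0$. For any initial scatterer,*

$$
\Big\langle\int_x^{x+L}H\phi\cdot J\Big\rangle\le\|\phi\|_1+C\big[(\|\phi\|_\infty+\mu L)\,\|\phi\|_1\,\langle T(x)\rangle\big]^{1/2}. \tag{14}
$$

*Proof.* By (10), the left side is at most $\|\phi\|_1+2\langle\int R\phi\cdot bJ\rangle$. The matrix $b$ lies entrywise within a factor $\kappa$ of $\rho vv^{\mathsf T}$. Hence $y\cdot bp\le\kappa^2(y\cdot by)^{1/2}(p\cdot bp)^{1/2}$ for nonnegative vectors. By (9), $\langle\int J\cdot bJ\rangle\le\langle T(x)\rangle$. By (11), $\langle\int R\phi\cdot bR\phi\rangle\le(\|\phi\|_\infty+2\mu L)\|\phi\|_1$. ∎

**Proposition 1.** *For any initial scatterer, any $L>0$ and any integer $m\ge0$,*

$$
\langle T(L)\rangle\lesssim m+\frac1L\Big[\frac{\ell_1}{m+1}+\xi+\ell_1M^{-1/4}\ln M\Big]. \tag{15}
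$$

*Proof.* Let $\Theta(L)=\mathbf 1\cdot(1+LH)^{-1}\mathbf 1$ and $\phi=L(1+LH)^{-1}\mathbf 1$. The maximum principle gives $0\le\phi\le L$. Also $H\phi=\mathbf 1-\phi/L$ and $\|\phi\|_1=L\Theta(L)$, so $T\le H\phi\cdot J+\Theta(L)$. Since $\langle T\rangle$ is nonincreasing, Lemma 2 on $[L,2L]$ gives

$$
\langle T(2L)\rangle\le2\Theta(L)+C\big[\Theta(L)\langle T(L)\rangle\big]^{1/2}.
$$

Let $C_*$ be the supremum of $\langle T\rangle/\Theta$ over a bounded interval $(0,L_0]$. It is finite. As $\Theta(L)\le2\Theta(2L)$, we get $C_*\le4+2C\sqrt{C_*}$. Hence $\langle T\rangle\lesssim\Theta$ at all lengths.

Now $\Theta(L)=\sup_y[2\,\mathbf 1\cdot y-|y|^2-L\,y\cdot Hy]$. So it suffices to bound $(\sum_{a>m}y_a)^2$ by $y\cdot Hy$ times the bracket in (15).

If $\rho\ge M^{-3/4}$, this follows from $\Gamma^b_a\gtrsim\rho Ma^2\asymp a^2/\ell_1$. Otherwise $\ell_1\asymp M^{-1/4}$, and we use Lemma 1 with all modes. The part $y'$ contributes $\sum_{a>m}\Lambda_a^{-1}\lesssim\ell_1/(m+1)$. The square of the $v$-weighted mean of $y$ is at most $\nu^{-1}\sum v_ay_a^2\lesssim y\cdot Hy/(\rho\nu^2)$. Therefore $M^2\|y''\|_\infty^2\lesssim(\xi+M^{-1/2}\ln M)\,y\cdot Hy$. ∎

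For a lower bound, (4) gives $\langle t_{aa}(L)\rangle=e^{-\Gamma_aL/2}$, and so $\langle T\rangle\ge\sum_ae^{-\Gamma_aL}$. Take $m\asymp s^{-1/2}$ in (15). If $\rho M^{7/4}\to\infty$, then for each $0<s\le1$ and all large $M$,

$$
\langle T(s\ell_1)\rangle\asymp s^{-1/2}. \tag{16}
$$

### B. Crossover regime

Our two main results concern the whole distribution $P(T)$.

**Theorem 1 (smooth walls, any $M$).** *Consider a sequence of walls with $b\ne0$ and connected forward network. Let $\gamma$ be the spectral gap of $\mathcal L$, and suppose that*

$$
M^2\ln M\,\max_{a,c}b_{ac}/\gamma\to0 .
$$

*Then, for every $s>0$, $T(s\xi)\Rightarrow\mathcal T_M(s)$ if $M$ is fixed, and $T(s\xi)\Rightarrow\mathcal T(s)$ if $M\to\infty$.*

For nonincreasing $W$, nearest-neighbor links give $\gamma\gtrsim M^{-4}W(\frac34k_M)$, while $\max b\lesssim M^3W(2k_M)$. So $M^9\ln M\,W(2k_M)/W(\frac34k_M)\to0$ suffices. For a Gaussian spectrum $W\propto e^{-q^2R_c^2/4}$, this holds at fixed $M$ as $R_c\to\infty$. It also holds as $M\to\infty$ if $R_c^2\ge11\ln M/M$.

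**Theorem 2 (sharp threshold).** *For two-scale walls with $M\to\infty$ and $\rho=\rho_M$, the following are equivalent:*

*(a) $\rho M^{7/4}\to0$;*

*(b) $\xi/\ell_1\to\infty$;*

*(c) $T(s\xi)\Rightarrow\mathcal T(s)$ for all $s>0$;*

*(d) there are lengths $L_M$ such that $T(sL_M)\Rightarrow\mathcal T(s)$ for all $s>0$.*

By (12), (a) and (b) are equivalent, and (c) implies (d). The remaining proofs have five steps. The first two reduce the problem to finitely many channels, and the third averages over forward scattering. The last two treat the two sides of the threshold. Throughout, $g=1/(1+T)$.

#### 1. Narrowing the lead

Keep the modes $1,\dots,N$ of the left lead open, where $N\geq0$. In their orthogonal complement, close one uniformly random channel at a time with a mirror, until $n$ remain. This defines an initial scatterer with $z(0)=0$. Call the resulting conductance $T^{(n)}$.

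**Lemma 3.** *For $n\ge17$ and any waveguide,*

$$
\big\langle|g(T^{(n)})-g(T)|\big\rangle\le Cn^{-1/2}, \tag{17}
$$

*where $C$ is an absolute constant.*

*Proof.* Suppose $k\ge18$ closable channels remain, and close the unit vector $u$. Put $\zeta=u^{\mathsf T}zu$. Summing the multiple reflections changes $r$ by $(tu)(tu)^{\mathsf T}/(1-\zeta)$. Since $T=M-\operatorname{tr}r^\dagger r$,

$$
\delta T=-2\operatorname{Re}\frac{(tu)^{\mathsf T}r^\dagger(tu)}{1-\zeta}-\frac{|tu|^4}{|1-\zeta|^2}.
$$

The first term averages to zero over the phase of $u$. Also $|\delta T|\le3|tu|^2(1-|\zeta|)^{-2}$, and $\langle|tu|^8\rangle_u\le24(T/k)^4$.

The restriction of $z$ to the closable channels is a symmetric contraction. By Takagi's factorization, it is a convex combination of symmetric unitaries. For each of these, $\operatorname{Prob}(|\zeta|^2>y)=(1-y)^{(k-1)/2}$. Convexity then gives $\langle(1-|\zeta|)^{-8}\rangle_u\le C$. Hence $|\langle\delta T\rangle_u|+\langle\delta T^2\rangle_u\le CT^2/k^2$.

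If $g'\le1$ is the new value of $g$, then $\delta g=-gg'\delta T=-g^2\delta T+g^2g'\delta T^2$. So $|\langle\delta g\rangle_u|+\langle\delta g^2\rangle_u\le C/k^2$. Summing over $k>n$, the total drift and the variance of the martingale part are both $O(1/n)$. ∎

#### 2. The reflection matrix as a martingale

Let the left lead have a fixed number of channels, with $z(0)=0$. For a unit vector $w$, put $\psi=tw$, $p_a=|\psi_a|^2\le J_a$ and $I_w=|\psi|^2=w^\dagger(1-z^\dagger z)w$. By (4), $w^{\mathsf T}zw$ is a martingale bounded by one. Its bracket with its complex conjugate has density

$$
F_w=\sum_{a,c}\tilde b_{ac}\,p_ap_c,\qquad \tilde b_{ac}=(2-\delta_{ac})b_{ac}. \tag{18}
$$

In particular, $\int F_w\,dx$ has uniformly bounded moments. For a DMPK wire, $F_w=2I_w^2/\xi$ exactly.

**Lemma 4.** *Suppose the lead has $n$ channels and, for every $w$ and $s$,*

$$
\int_0^{s\xi}\big(F_w-2I_w^2/\xi\big)\,dx\to0\quad\text{in probability}. \tag{19}
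$$

*Then the conductance at length $s\xi$ converges in law to $\mathcal T_n(s)$.*

*Proof.* Brackets between entries of $z$ vanish. By polarization, the brackets between $z$ and $\bar z$ are determined by $F_w$ for finitely many $w$. By (19), they are asymptotically Lipschitz in $s$, so the processes $z(s\xi)$ are tight. Any limit is a continuous martingale starting at zero, with bracket densities $2[w^\dagger(1-z^\dagger z)w]^2$.

These coefficients are smooth and nondegenerate for $\|z\|<1$. The law is therefore unique until $\|z\|$ reaches one. The $n$-channel DMPK wire is a solution, and it never reaches that boundary because its $t$ solves a linear equation and stays invertible. So it is the only solution. ∎

A DMPK wire whose lead is narrowed to $n$ channels thus has conductance $\mathcal T_n(s)$, a mapping due to Beenakker and Melsen [16]. By Lemma 3, the laws of $g(\mathcal T_n(s))$ form a Cauchy sequence in the Wasserstein distance. Equation (9) gives $\langle\mathcal T_n(s)\rangle\le1/s$, so the limit $\mathcal T(s)$ exists and is finite. Lemmas 3 and 4 also show that **if (19) holds for each fixed $n$ as $M\to\infty$, then $T(s\xi)\Rightarrow\mathcal T(s)$.**

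We need one more drift. Suppose $b_{ac}=(1+\delta_{ac})/\xi$ on a set $\mathcal F$ of modes and $b=0$ elsewhere. Let $\mathcal S$ be the complement of $\mathcal F$. By (9), $-\xi\mathcal DT$ lies between $J(\mathcal F)^2$ and $J(\mathcal F)^2+T$. By (4), the bracket density of $T$ is at most $4\operatorname{tr}(XX^\dagger)/\xi\le4T/\xi$, where $X=tz^\dagger t^{\mathsf T}$. Hence

$$
\xi\,\mathcal Dg=(1-Y)^2+5\vartheta g,\qquad Y=[1+J(\mathcal S)]\,g\in[0,1],\qquad 0\le\vartheta\le1. \tag{20}
$$

For the DMPK wire, $Y=g$. Integrating and letting $n\to\infty$ gives

$$
\langle\mathcal T(s)\rangle\le\frac1s,\qquad \langle g(\mathcal T(s))\rangle\le6s,\qquad s-6s^2\le\langle g(\mathcal T(s))\rangle\le s+15s^2. \tag{21}
$$

By Jensen's inequality, also $\langle\mathcal T(s)\rangle\ge1/(6s)-1$.

#### 3. Averaging over forward scattering

We use the corrector method of diffusion approximation [17]. A forward link $\{a,c\}$ acts on functions of $p$ through

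$$
f_{ac}\big[(p_c-p_a)(\partial_a-\partial_c)+p_ap_c(\partial_a-\partial_c)^2\big].
$$

Fix a connected set $\mathcal F$ with complement $\mathcal S$. On quadratic forms $\chi(p)=\sum_{a,c\in\mathcal F}\chi_{ac}p_ap_c$ with symmetric $\chi$, the links inside $\mathcal F$ act as

$$
(\mathcal Q\chi)_{ac}=-(\mathcal L_{\mathcal F}\chi+\chi\mathcal L_{\mathcal F})_{ac}+f_{ac}(\chi_{aa}+\chi_{cc}-2\chi_{ac}). \tag{22}
$$

This generates a Markov chain on pairs of modes, the two-particle inclusion process [18]. It is reversible for the weights $1+\delta_{ac}$. Its Dirichlet form dominates that of two independent walks, and its weights are at most two. Its gap is therefore at least $\gamma_{\mathcal F}/2$, where $\gamma_{\mathcal F}$ is the gap of $\mathcal L_{\mathcal F}$.

The stationary mean of $\tilde b$ is $2/\xi_{\mathcal F}$, where $\xi_{\mathcal F}$ is (5) computed within $\mathcal F$. Define

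$$
\chi=\int_0^\infty e^{x\mathcal Q}\big(\tilde b-2/\xi_{\mathcal F}\big)\,dx,\qquad \|\chi\|=\max_{a,c}|\chi_{ac}|.
$$

The gap bounds the integrand by $4M e^{-\gamma_{\mathcal F}x/2}\max b$. With $x_1=8\ln M/\gamma_{\mathcal F}$, it follows that

$$
\|\chi\|\le\max_{a,c}\int_0^{x_1}(e^{x\mathcal Q}\tilde b)_{ac}\,dx+\frac{2x_1}{\xi_{\mathcal F}}+\frac{8\max b}{M^3\gamma_{\mathcal F}}. \tag{23}
$$

Let $F_w^{\mathcal F}$ be the sum (18) restricted to $\mathcal F$. Then $\mathcal D\chi(p)=-F_w^{\mathcal F}+2p(\mathcal F)^2/\xi_{\mathcal F}+\mathcal E$, with

$$
|\mathcal E|\le\|\chi\|\Big[3\sum_{a\in\mathcal F,\,c\in\mathcal S}f_{ac}(p_a+p_c)+8\,\Gamma^b\cdot p\Big]. \tag{24}
$$

The first term comes from the links between $\mathcal F$ and $\mathcal S$, using $|\partial_a\chi(p)|\le2\|\chi\|$. The second comes from backscattering. By (8), its contribution to the drift of $p$ has $\ell^1$ norm at most $2\Gamma^b\cdot p$. Its noise satisfies $\sum_a|dp_a|\le2|d\bar B\,\psi|$, with $\langle|d\bar B\,\psi|^2\rangle=\Gamma^b\cdot p\,dx$. The drift and the noise each contribute at most $4\|\chi\|\,\Gamma^b\cdot p$.

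Suppose that $\|\chi\|\to0$, that $\xi/\xi_{\mathcal F}\to1$, and that $\langle\int_0^{s\xi}|\mathcal E|\rangle\to0$. Then $\langle\int|\mathcal D\chi(p)|\rangle$ is bounded. Itô's formula for $\chi(p)^2$ shows that the martingale part of $\chi(p)$ has variance $O(\|\chi\|)$. Since $|\chi(p)|\le\|\chi\|$, we conclude that

$$
\int_0^{s\xi}\big[F_w^{\mathcal F}-2p(\mathcal F)^2/\xi\big]\,dx\to0\quad\text{in probability}. \tag{25}
$$

*Proof of Theorem 1.* Take $\mathcal F$ to be all modes. By (23), $\|\chi\|\lesssim\max b\,\ln M/\gamma$. Since $\Gamma_a^b\,\xi\le M(M+1)$, we have $\int_0^{s\xi}|\mathcal E|\le8sM(M+1)\|\chi\|\to0$. Now (25) is (19). For fixed $M$, apply Lemma 4 with $n=M$. For $M\to\infty$, use the conclusion of Step 2. ∎

#### 4. Below the threshold

Near the threshold the grazing modes mix too slowly for this argument, so we treat them separately. Assume only that $\rho M^{7/4}$ is bounded, so that $\xi\gtrsim\ell_1\asymp M^{-1/4}$. Let $\mathcal S=\{a\le M^{5/8}\}$, and let $\mathcal F$ be its complement. In this step, constants may depend on the bound on $\rho M^{7/4}$. Until (28), they may also depend on $s$ and on the fixed number of lead channels.

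On $\mathcal F$ we have $\Lambda_a\ge M^{3/2}$. Lemma 1 therefore gives

$$
\gamma_{\mathcal F}\gtrsim\frac{M^{3/2}}{\ln M},\qquad (\mathcal L_{\mathcal F}^{-1})_{cc}=\sup_y\frac{(y_c-\operatorname{mean}y)^2}{y\cdot\mathcal L_{\mathcal F}y}\lesssim\frac1{\Lambda_c}+\frac{\ln M}{M^{5/2}},
$$

where the inverse is taken on vectors of zero sum. In particular, $x_1\lesssim M^{-3/2}\ln^2M$.

Next, $\tilde b_{ac}\le\kappa\rho(v_a^2+v_c^2)$, and $\mathcal Q$ acts on such additive kernels as the one-particle generator. The strong Markov property at the first visit to $c$ gives

$$
\int_0^{x_1}(e^{-x\mathcal L_{\mathcal F}})_{ac}\,dx\le\int_0^{x_1}(e^{-x\mathcal L_{\mathcal F}})_{cc}\,dx\le\frac{x_1}{|\mathcal F|}+(\mathcal L_{\mathcal F}^{-1})_{cc}.
$$

By (1), $\sum v_c^2\lesssim M^3\ln M$ and $\sum v_c^2/\Lambda_c\lesssim M^{1/2}\ln M$. Also $\xi_{\mathcal F}/\xi\to1$, because $v(\mathcal S)=o(\nu)$ and $|\mathcal S|=o(M)$. Thus (23) becomes

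$$
\|\chi\|\lesssim\rho M^{1/2}\ln^3M\asymp M^{-3/2}\ln^3M/\xi. \tag{26}
$$

Now let $c\in\mathcal S$ and let $a$ be any mode. If $|k_a-k_c|<2k_M$, then $v_a\lesssim M^{1/2}$. Otherwise the link carries a factor $\rho$, and $\rho v_a\lesssim1$. Hence

$$
f_{ac}\lesssim c^2M^{-1/2},\qquad \sum_{c\in\mathcal S}f_{ac}\lesssim M^{11/8},\qquad \sum_{c\in\mathcal S}\frac{f_{ac}}{\Gamma_c}\lesssim M^{-1/8},\qquad b_{ac}\lesssim\frac{M^{-1/4}}\xi. \tag{27}
$$

We integrate the three parts of the bracket in (24) over $[0,s\xi]$.

- The $p_a$ part is $O(M^{11/8}\xi)$ by (27).
- For the $p_c$ part, apply Lemma 2 with $\phi=\mathbf 1_{\mathcal S}$ and $\mu\asymp M^{3/2}$. This gives $\langle\int\sum_{c\in\mathcal S}\Gamma_cJ_c\rangle\lesssim M^{11/8}\xi+M^{5/8}+M^{17/16}\xi^{1/2}\lesssim M^{11/8}\xi$.
- For the backscattering part, Cauchy–Schwarz and (9) give $\langle\int\mathbf 1\cdot bJ\rangle\lesssim(\xi\,\mathbf 1\cdot b\mathbf 1)^{1/2}\lesssim M\lesssim M^{5/4}\xi$.

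With (26), $\langle\int|\mathcal E|\rangle\lesssim M^{-1/8}\ln^3M\to0$. So (25) holds. By the last bound in (27), it also holds with $F_w$ in place of $F_w^{\mathcal F}$.

It remains to control the intensity in $\mathcal S$. Apply Lemma 2 with $\phi_a=1/\Gamma_a$ for $m<a\le M^{5/8}$ and $\phi_a=0$ otherwise. Then $\mu=1$, and $f\phi\lesssim M^{-1/8}$ by (27). With $\lambda=\ell_1/L$,

$$
\frac1L\Big\langle\int_x^{x+L}J(\mathcal S)\Big\rangle\lesssim m+\frac{\langle T(x)\rangle}{M^{1/8}}+\frac\lambda{m+1}+\Big[\Big(1+\frac\lambda{(m+1)^2}\Big)\frac{\lambda\,\langle T(x)\rangle}{m+1}\Big]^{1/2}. \tag{28}
$$

*Proof that (b) implies (c).* Narrow the lead to $n$ channels, so that $T\le n$. Take $m=0$, $x=0$ and $L=s\xi$ in (28). Then $\lambda\to0$, so the right side tends to zero. Since $0\le I_w^2-p(\mathcal F)^2\le2J(\mathcal S)$, (25) implies (19). Step 2 gives (c). ∎

#### 5. At and above the threshold

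*Proof that (d) implies (a).* Suppose that (d) holds and (a) fails. Pass to a subsequence on which $\rho M^{7/4}$ has a limit in $(0,\infty]$. Then $\xi\lesssim\ell_1$, and (15) gives $\langle T(L)\rangle\lesssim\ell_1/L$.

First we show that $L_M\asymp\ell_1$. Since $\langle\mathcal T(1/12)\rangle\ge1$, Fatou's lemma gives $L_M\lesssim\ell_1$. In the other direction, $\langle\min(1,T(L))\rangle\ge|\langle t_{11}\rangle|^2=e^{-L/\ell_1}$, while $\langle\mathcal T(2)\rangle\le\frac12$. This gives $L_M\gtrsim\ell_1$.

If $\rho M^{7/4}\to\infty$, then (16) and Fatou's lemma give $\langle\mathcal T(s)\rangle\lesssim s^{-1/2}$ for small $s$. This contradicts $\langle\mathcal T(s)\rangle\ge1/(6s)-1$.

If the limit is finite, we may assume $L_M/\xi\to\sigma\in(0,\infty)$. Narrow the lead as in Step 1, keeping the first $N$ modes open, and measure length in units of $L_M$. The drift of $g$ is a finite sum of densities $F_w$, each multiplied by a smooth function of $z$. By (25), the processes $z$ are tight with continuous limits, so these functions can be frozen on short intervals. We may thus replace each $F_w$ by $2p(\mathcal F)^2/\xi$. The moment bounds on $\int F_w$ allow this under the expectation. By (20),

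$$
\langle g(s_2)\rangle-\langle g(s_1)\rangle=\sigma\int_{s_1}^{s_2}\big\langle(1-Y)^2+5\vartheta g\big\rangle\,ds+o(1). \tag{29}
$$

All inequalities below are understood after $M\to\infty$ and then $n\to\infty$. By (d) and Lemma 3, $\langle g(s)\rangle$ then obeys (21), and $g(0)\to0$.

Using $(1-Y)^2\le1-Y$ on $[0,s]$ gives

$$
s-6s^2\le\sigma\Big[s+15s^2-\int_0^s\langle Y\rangle\Big]. \tag{30}
$$

Letting $s\to0$ shows that $\sigma\ge1$.

For the reverse inequality, use (28) on $[s,2s]$ with $m\asymp s^{-1/2}$. Here $\lambda\asymp1/s$, and $\langle T\rangle\lesssim1/s$ by Proposition 1. So the average of $\langle J(\mathcal S)\rangle$ on that interval is $O(s^{-3/4})$. Moreover,

$$
\langle Y\rangle\le\operatorname{Prob}(g>s^{7/8})+s^{7/8}\langle1+J(\mathcal S)\rangle .
$$

The average of $\langle Y\rangle$ is therefore $O(s^{1/8})$. Equations (21) and (29) give $s+O(s^2)\ge\sigma s\,[1-O(s^{1/8})]$, so $\sigma\le1$.

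Thus $\sigma=1$, and (30) says that $\int_0^s\langle Y\rangle\le21s^2$ for every $N$.

We now bound $Y$ from below. By Proposition 1, $g(s)\ge c_0s$ with probability at least $3/4$ for $s\le1$, where $c_0>0$ does not depend on $N$ or $n$. For the open modes $a\le N$, we have $\langle J_a\rangle\ge e^{-\Gamma_asL_M}\ge1-Ca^2s$. So $J(\mathcal S)\ge N/2$ with probability at least $3/4$ when $s\ll N^{-2}$. For such $s$,

$$
\int_0^s\langle Y\rangle\ge\frac{Nc_0s^2}8 .
$$

This is a contradiction once $N>168/c_0$. Theorem 2 is proved. ∎

#### 6. Comparison with the simulations

The proof of Lemma 1 shows that $\Gamma_a^f/\Gamma_a^b\gtrsim1/(\rho M^{3/4})$ for every mode. In the range $M^{-7/4}\ll\rho\ll M^{-3/4}$, forward scattering therefore dominates in all modes, yet DMPK scaling fails. The grazing modes cross a length $\xi$ without mixing with the others.

The walls of Ref. [12] have harmonics at $q=1,\dots,N_T$ in our units, and $K=M+\frac12$. Their crossover histograms use $M=5,7,8$. For these values the spacings $k_{a-1}-k_a$ are below $2$, while $2k_M>4.5$ and $2K\le17$. Thus $N_T=2$ spans every spacing and stays below the backscattering threshold, whereas $N_T=18$ spans every backscattering wave number. This agrees with the two limits observed there, and the explanation does not use ray chaos. The comparison is qualitative, since those walls have finite amplitude and steps between cells.

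## IV. Conclusions

We have proved that smoothing a corrugated wall drives $P(T)$ to the DMPK distribution, for any number of modes. For thick two-scale waveguides, DMPK scaling holds exactly when $\rho M^{7/4}\to0$, that is, when $\xi\gg\ell_1$. It fails at the threshold and above it, for every choice of length scale. Well above the threshold, the mean conductance falls as $L^{-1/2}$ on lengths comparable to or a fixed fraction of $\ell_1$.

The theorems concern the diffusion (3), in which the corrugation amplitude tends to zero first. The negative half of Theorem 2 concerns $P(T)$ as a function of length. It does not give the surface-disorder distribution, nor does it exclude agreement with DMPK at a single value of $\langle T\rangle$. Finding that distribution, and the sharp threshold for Gaussian or power-law spectra, remain open.
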